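# Subgroups of abelian $p$-groups and invariant subspaces: the Birkhoff problem in the wild range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel and Schmidmeier asked how far the classification of pairs (module, submodule) over a commutative uniserial ring of length $n$ depends on the ring. It was known to depend only on the residue field for $n\le 6$, where the problem is finite or tame. We prove this for $n\le 12$. In particular, subgroups of finite $p^{12}$-bounded abelian groups correspond to invariant subspaces of nilpotent operators over $\mathbb F_p$, by a bijection preserving types, lengths of Hom-modules and almost split sequences. For every prime $p$ and every $n\ge14$, no such bijection exists. For general $n$, the first $n/6+O(1)$ layers of the ring suffice, and the constant $6$ is optimal.

## 1. Introduction

Let $\Lambda$ be a commutative uniserial ring of length $n$, with maximal ideal $\mathfrak m$ and residue field $k$. Let $\mathcal S(\Lambda)$ be the category of pairs $U\subseteq V$ of finitely generated $\Lambda$-modules. For $\Lambda=\mathbb Z/p^n$, classifying its objects is Birkhoff's problem [Bi]. For $\Lambda=k[T]/T^n$, it is the classification of invariant subspaces of nilpotent operators. Ringel and Schmidmeier [RS1, (0.2)] asked how similar the categories $\mathcal S(\Lambda)$ are for different rings of the same length.

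### Previous results

- Richman and Walker [RW] classified the objects of $\mathcal S(\mathbb Z/p^n)$ for $n\le5$.
- Ringel and Schmidmeier classified those of $\mathcal S(k[T]/T^n)$ for $n\le 6$ [RS1]. They proved that $\mathcal S(\Lambda)$ is controlled wild for $n\ge7$ [RS2].
- Gao, Külshammer, Kvamme and Psaroudakis [GKKP] gave a type-preserving bijection between the indecomposables over $\mathbb Z/p^n$ and $\mathbb F_p[T]/T^n$ for $n\le3$, for monomorphism categories of all finite acyclic quivers.
- Schlegel [Sc] recently settled $n=6$. For $n\le 6$ he showed that the ideal quotient of $\mathcal S(\Lambda)$ by $\mathcal S(\Lambda/\mathfrak m^{n-1})$ depends only on $k$. This matches the indecomposables, and it matches the Auslander–Reiten quivers up to finitely many arrows. The method requires $\mathcal S(\Lambda/\mathfrak m^{n-1})$ to have finite type, so it stops at $n=6$.

I know of no earlier comparison of the full classifications for any $n\ge7$.

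### New results

We also treat chains. For $m\ge3$, let $\mathcal S_m(\Lambda)$ be the category of chains
$$V=V_0\supseteq V_1\supseteq\dots\supseteq V_{m-1}=0$$
of finitely generated $\Lambda$-modules, so that $\mathcal S_3=\mathcal S$. Write $\ell$ for length and $h(X,Y)=\ell\operatorname{Hom}(X,Y)$. The *type* of a module is the partition formed by the lengths of its indecomposable summands.

**Definition.** A *numerical equivalence* from $\mathcal S_m(\Lambda)$ to $\mathcal S_m(\Lambda')$ is a bijection $\beta$ on isomorphism classes that preserves all $\ell V_i$ and satisfies $h(\beta X,\beta Y)=h(X,Y)$ for all $X,Y$.

Such a bijection preserves direct sums, types and the Auslander–Reiten quiver (Lemma 2.1). Throughout, $\Lambda'$ is a second commutative uniserial ring of length $n$, and $e\ge1$.

**Theorem A.** *Suppose that $\Lambda/\mathfrak m^e\cong\Lambda'/\mathfrak m'^e$. If $n\le 6e+6$, then $\mathcal S(\Lambda)$ and $\mathcal S(\Lambda')$ are numerically equivalent. More generally, $\mathcal S_m(\Lambda)$ and $\mathcal S_m(\Lambda')$ are numerically equivalent if $n\le d(e+1)$ for an integer $d\ge2$ with $\frac1m+\frac1d\ge\frac12$.*

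**Theorem B.** *If $n\ge7e$ and $\mathcal S(\Lambda)$, $\mathcal S(\Lambda')$ are numerically equivalent, then $\Lambda/\mathfrak m^e\cong\Lambda'/\mathfrak m'^e$.*

**Theorem C.** *Let $p\ge e+2$ be prime and $n\ge6e+20$. Let $\Lambda,\Lambda'$ be the quotients of length $n$ of $\mathbb F_p[[T]]$ and $\mathbb Z_p[p^{1/e}]$. Then $\Lambda/\mathfrak m^e\cong\Lambda'/\mathfrak m'^e$, but $\mathcal S(\Lambda)$ and $\mathcal S(\Lambda')$ are not numerically equivalent.*

Taking $e=1$ in Theorem A and $e=2$ in Theorem B gives the main consequence.

**Corollary.** *For every prime $p$, the categories $\mathcal S(\mathbb Z/p^n)$ and $\mathcal S(\mathbb F_p[T]/T^n)$ are numerically equivalent if $n\le12$, and are not if $n\ge14$.*

Here are some further consequences.

1. Let $G$ be a finite abelian group with $p^{12}G=0$, and $V$ the $\mathbb F_p[T]/T^{12}$-module of the same type. The $\operatorname{Aut}G$-orbits of subgroups correspond bijectively to the $\operatorname{Aut}V$-orbits of submodules, preserving type, cotype and orbit size.
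2. The Auslander–Reiten quiver of $\mathcal S(\mathbb Z/p^6)$, with all its arrows and the types of all its objects, is the one found in [RS1].
3. Up to numerical equivalence, $\mathcal S_m(\Lambda)$ depends only on $n$ and $k$ for $m=4,\ n\le8$, for $m\le6,\ n\le6$, and for all $m$ when $n\le4$.
4. For $7e\le n\le6e+6$, Theorems A and B give a necessary and sufficient condition. This covers $7\le n\le12$ and $14\le n\le18$.

The case $n=13$ of the Corollary remains open. Also, Theorems B and C do not exclude bijections that preserve only types.

### Method

We realize chains as vector bundles on a weighted blow-up of a two-dimensional regular local scheme, which may have mixed characteristic. The exceptional curve is the weighted projective line of type $(2,m,n)$ over $k$. Kussin, Lenzing and Meltzer [KLM] discovered the relation between the type $(2,3,n)$ and *graded* invariant subspaces. Passing to an exceptional curve is an idea of Kahn [Kah], and our choice of extensions follows Langton [La] and Chen–Sun [CS].

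Serre duality then shows that only $\Lambda/\mathfrak m^{e+1}$ matters. We remove the last layer by lifting all bundles on the non-wild curve of type $(2,m,d)$ compatibly with all morphisms.

By Cohen's structure theorem we write $\Lambda=R/\pi^n$ and $\Lambda'=R'/\pi'^n$, where $R,R'$ are complete discrete valuation rings with uniformizers $\pi,\pi'$.

## 2. Numerical equivalences

The category $\mathcal S_m(\Lambda)$ is a submodule-closed subcategory of the modules over an Artin algebra, and it has almost split sequences (see [Kv, §2]). By Auslander's theorem [Au, Bo],
$$h(Z,X)=h(Z,Y)\ \text{ for all }Z\quad\Longrightarrow\quad X\cong Y.\tag{2.1}$$
It suffices to take $Z\in\mathcal S_m(\Lambda)$, since a map from any module into $\mathcal S_m(\Lambda)$ factors through its largest quotient in $\mathcal S_m(\Lambda)$.

**Lemma 2.1.**

(a) *Let $\sim$ be a relation between the objects of $\mathcal S_m(\Lambda)$ and $\mathcal S_m(\Lambda')$ in which every object has a partner. If $\sim$ preserves the $\ell V_i$ and $h$, it induces a numerical equivalence.*

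(b) *A numerical equivalence $\beta$ preserves direct sums, indecomposability, and the types of all $V_i$ and $V/V_i$. It commutes with $X\mapsto X[\pi^a]$, the kernel of $\pi^a$.*

(c) *It preserves the terms of almost split sequences and induces an isomorphism of Auslander–Reiten quivers. If the residue fields are finite of equal order, it preserves $|\operatorname{Aut}X|$.*

*Proof.* Part (a) and additivity follow at once from (2.1).

Let $P_{i,a}$ be the chain with $V_0=\dots=V_i=R/\pi^a$ and $V_{i+1}=0$. It is the only indecomposable with these lengths, so it is preserved. The numbers
$$h(P_{i,a},X)=\ell V_i[\pi^a],\qquad h(X,P_{i,a})=\ell\operatorname{Hom}(V/V_{i+1},R/\pi^a)$$
determine the types. By (2.1) over $R/\pi^a$, the object $X[\pi^a]$ is determined by the numbers $h(Z,X)$ with $\pi^aZ=0$. This proves (b).

For indecomposable $Z$, let $Y\to Z$ be minimal right almost split, with kernel $K$. Thus $K=\tau Z$ or $K=0$. Put $d_Z=\ell(\operatorname{End}Z/\mathrm{rad})$. Then
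$$h(X,Z)-h(X,Y)+h(X,K)=d_Z\cdot(\text{multiplicity of $Z$ in }X).$$
Every $h(Z,X)$ is divisible by $d_Z$. Taking $X=Z$ in the formula shows that $d_Z=\gcd_Xh(Z,X)$, so $d_{\beta Z}=d_Z$.

Let $Y',K'$ be the corresponding objects for $\beta Z$. The formula and (2.1) give $\beta Y\oplus K'\cong Y'\oplus\beta K$. An irreducible map is injective or surjective, so $K$ and $Y$ have no common summand, and neither do $K'$ and $Y'$. Hence $\beta Y\cong Y'$ and $\beta K\cong K'$. Finally, $|\operatorname{Aut}X|$ is determined by $|k|$, $h(X,X)$, the multiplicities and the $d_Z$. ∎

## 3. Lifting bundles on weighted projective lines

Sections 3–5 prove Theorem A. It is trivial for $e\ge n$, so we may assume $R/\pi^e\cong R'/\pi'^e$. A numerical equivalence restricts to the objects killed by any given power of $\pi$. We may therefore enlarge $n$ and assume
$$n=d(e+1).$$

Let $L$ be the abelian group generated by $\vec x,\vec y,\vec z$ with relations $n\vec x=m\vec y=2\vec z=:\vec c$. We shall use several $L$-graded noetherian rings $A$ containing elements $x,y,z$ of these degrees with $x^n=y^m+z^2$. The *stack of $A$* is the quotient of $\operatorname{Spec}A\setminus V(x,y)$ by the diagonalizable group with character group $L$.

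Concretely, a coherent sheaf consists of finitely generated graded modules over $A[1/x]$ and $A[1/y]$, glued over $A[1/xy]$. It is a *bundle* if these modules are projective. Cohomology is computed by the degree-zero part of the two-term Čech complex, so $H^2=0$. In particular, bundles lift along all square-zero thickenings of this kind.

For a ring $C$, let $\mathbb X_C$ be the stack of
$$S_C=C[x,y,z]/(x^n-y^m-z^2).$$
Then $\mathbb X=\mathbb X_k$ is a weighted projective line. We use the following standard facts [GL], which hold over any field.

- The category of coherent sheaves is hereditary, and torsion-free sheaves are bundles.
- Bundles have Harder–Narasimhan filtrations. The *slopes* of a bundle are those of its Harder–Narasimhan factors.
- $\operatorname{Ext}^1(M,N)\cong\operatorname{Hom}(N,M(\vec\omega))^*$, where $\vec\omega=\vec c-\vec x-\vec y-\vec z$.
- $K_0(\mathbb X)$ is generated by the $\mathcal O(i\vec x)$, $\mathcal O(i\vec y)$ and $\mathcal O(i\vec z)$.

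Normalize degrees by $\deg\vec x=1$. Then
$$\deg\vec\omega=n\left(\tfrac12-\tfrac1m\right)-1\le e.\tag{3.1}$$
Let $\overline{\mathbb X}_C$ be defined like $\mathbb X_C$, with $d$ in place of $n$. The canonical degree of $\overline{\mathbb X}=\overline{\mathbb X}_k$ is at most zero.

Now let $C$ be a commutative local ring of length $2$ with residue field $k$, and fix a generator of its maximal ideal. The lifts of a bundle $M$ from $\mathbb X$ to $\mathbb X_C$ form a torsor under $\operatorname{Ext}^1(M,M)$. Given lifts of $M$ and $N$, the obstruction to lifting $f\colon M\to N$ is a class $o(f)\in\operatorname{Ext}^1(M,N)$. The same holds on $\overline{\mathbb X}$.

**Lemma 3.1.** *One can choose lifts to $\overline{\mathbb X}_C$ of all bundles on $\overline{\mathbb X}$ so that all morphisms lift.*

*Proof.* In this proof the notation refers to $\overline{\mathbb X}$. It suffices to treat indecomposable bundles. Since $\deg\vec\omega\le0$, Harder–Narasimhan filtrations split, so indecomposables are semistable.

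If both $\operatorname{Hom}(M,N)$ and $\operatorname{Ext}^1(M,N)$ are nonzero, the slopes satisfy $\mu M\le\mu N\le\mu M+\deg\vec\omega$. Obstructions can therefore occur only in the tubular case $\deg\vec\omega=0$, and only between bundles of equal slope. So assume this case and fix a slope $\mu$.

We first solve the analogous problem for torsion sheaves. The indecomposable ones are the sheaves $(S_k/\phi^j)(\vec l)$, where $\phi$ is a homogeneous equation of a point. Choose one homogeneous lift $\hat\phi$ of each $\phi$, and use the $C$-flat lifts $(S_C/\hat\phi^j)(\vec l)$. A morphism $(S_k/\phi^j)(\vec l)\to(S_k/\phi^{j'})(\vec l')$ is multiplication by $a\phi^{\max(0,j'-j)}$, where $a$ is a homogeneous element on a chart containing the point. Lifting $a$ lifts the morphism. Classes in $\operatorname{Ext}^1$ also lift, because $\operatorname{Ext}^2=0$. Hence all morphisms between shifts of these sheaves lift.

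Let $w$ be the order of $\vec\omega$, and rescale degrees so that $\deg\vec c=w$. Degrees are then integers, and some line bundle has degree $1$. The tubular mutation
$$\mathsf T(X)=\operatorname{cone}\Big(\bigoplus_{i=0}^{w-1}\operatorname{RHom}(\mathcal O(i\vec\omega),X)\otimes\mathcal O(i\vec\omega)\to X\Big)$$
is an autoequivalence of $D^b(\overline{\mathbb X})$. It acts on (rank, degree) by $(r,\delta)\mapsto(r-\delta,\delta)$. See [LM, Me]; both assertions can be checked over an algebraic closure of $k$.

A line bundle twist acts by $(r,\delta)\mapsto(r,\delta+r)$. These two matrices generate $SL_2(\mathbb Z)$, even as a monoid, because their product has finite order. So there is a composite $\mathsf F$ of mutations and twists such that $\mathsf F^{-1}M$ has rank zero for every $M$ of slope $\mu$. If $M$ is indecomposable, then $M\cong\mathsf F(Q[i])$ for an indecomposable torsion sheaf $Q$.

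The formula for $\mathsf T$, read as a Fourier–Mukai functor, also makes sense on perfect complexes over $\overline{\mathbb X}_C$. It commutes with $-\otimes_C^{\mathbf L}k$. We obtain a functor $\hat{\mathsf F}$ lifting $\mathsf F$. For the chosen lift $\hat Q$, the perfect complex $\hat{\mathsf F}(\hat Q[i])$ reduces to the bundle $M$, so it is a bundle. Take it as the lift of $M$. Since $\mathsf F$ is full, all morphisms lift. ∎

**Proposition 3.2.** *One can choose lifts $\hat M$ to $\mathbb X_C$ of all bundles $M$ on $\mathbb X$ so that, for every morphism $f\colon M\to N$,*
$$x^e\,o(f)=0\quad\text{in }\operatorname{Ext}^1(M,N(e\vec x)).$$

*Proof.* Let $\bar L\subset L$ be generated by $(e+1)\vec x,\vec y,\vec z$. Its cosets are represented by $i\vec x$ for $0\le i\le e$. The part of $S_C$ with degrees in $\bar L$ is the graded ring of $\overline{\mathbb X}_C$, generated by $x^{e+1},y,z$. Taking the part with degrees in $\bar L$ gives a functor $M\mapsto\bar M$ on bundles, over $k$ and over $C$.

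Regard local homomorphisms of degree zero as sheaves $\underline{\operatorname{Hom}}$ on the common underlying line $\mathbb P^1_k$. Their $H^1$ is $\operatorname{Ext}^1$. The restriction map
$$\rho\colon\underline{\operatorname{Hom}}(M,N)\to\underline{\operatorname{Hom}}(\bar M,\bar N)$$
is an isomorphism away from $x=0$, so it is surjective on $H^1$. We can therefore choose each $\hat M$ so that it induces the lift of $\bar M$ given by Lemma 3.1. Then $\rho(o(f))=o(\bar f)=0$.

It remains to see that multiplication by $x^e$ factors through $\rho$. Let $g$ be a local homomorphism $\bar M\to\bar N$, and let $a$ be a homogeneous local section of $M$. Choose $0\le i\le e$ with $x^ia\in\bar M$. Then
$$x^e\rho^{-1}(g)(a)=x^{e-i}g(x^ia),$$
which is regular at $x=0$. This gives the factorization. ∎

## 4. Chains as bundles on a surface

Put $B=R[[u]]$ and $v=\pi^n-u$, so that $B/(u,v)=\Lambda$. Let $\mathcal Y$ be the stack of
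$$A=B[s,x,y,z]/(sx-\pi,\ s^ny^m-u,\ x^n-y^m-z^2),\qquad\deg s=-\vec x.$$
This ring arises by the flat base change $R[u]\to B$ from $R[s,x,y,z]/(sx-\pi,\ x^n-y^m-z^2)$. The latter is free over the domain $R[s,x]/(sx-\pi)$. Hence $s$ is a nonzerodivisor, and
$$A/s^j=(R/\pi^j)[s,x,y,z]/(sx-\pi,\ x^n-y^m-z^2,\ s^j).\tag{4.1}$$
In particular, the divisor $s=0$ is $\mathbb X$, and its ideal sheaf is $\mathcal O(\vec x)$. Put $\mathcal U=\mathcal Y\setminus\mathbb X$.

The ring $\bigoplus_{j\ge0}A_{j\vec c}$ is generated over $B$ by $x^n$ and $y^m$. Its Proj is a closed subscheme $Y\subset\mathbb P^1_B$, and $Y\to\operatorname{Spec}B$ is an isomorphism off the closed point. Coherent sheaves on $\mathcal Y$ are the coherent modules over a coherent $\mathcal O_Y$-algebra, namely the endomorphism algebra of $\bigoplus\mathcal O(\vec l)$, with $\vec l$ running through representatives of $L/\mathbb Z\vec c$.

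Thus finiteness of cohomology, Serre vanishing and Grothendieck's existence theorem apply. On both charts the $s$-adic and $(\pi,u)$-adic topologies agree. Since $H^2=0$, it follows that *every bundle modulo $s^j$ lifts to a bundle on $\mathcal Y$.*

### 4.1. Bundles on $\mathcal U$

Setting $s=1$ gives the ring $B[y,z]/(y^m-u,\ z^2-v)$, graded by $\mathbb Z/m\times\mathbb Z/2$. So $\mathcal U$ is the root stack over the punctured spectrum of $B$, with order $m$ at $u=0$ and order $2$ at $v=0$.

Bundles on a root stack are parabolic bundles [BV], and bundles on the punctured spectrum of $B$ are free. A bundle $X$ on $\mathcal U$ is therefore the same as a finitely generated free $B$-module $F$ together with
$$vF\subseteq G\subseteq F,\qquad uF=F_m\subseteq F_{m-1}\subseteq\dots\subseteq F_0=F,$$
where $G/vF$ is a direct summand of $F/vF$, and each $F_i/uF$ is a direct summand of $F/uF$. Explicitly,
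$$F=H^0(\mathcal U,X),\qquad G=zH^0(\mathcal U,X(-\vec z)),\qquad F_i=y^iH^0(\mathcal U,X(-i\vec y)).$$
The objects of rank one are the $\mathcal O(\vec l)$ with $\vec l\in L/\mathbb Z\vec x$.

Let $q$ and $r_i$ be the ranks of $F/G$ over $B/v$ and of $F_i/F_{i+1}$ over $B/u$. If $X=\mathcal E|_{\mathcal U}$ for a bundle $\mathcal E$ on $\mathcal Y$, these ranks depend only on $\mathcal E|_{\mathbb X}$. Indeed, they are multiplicities of stabilizer characters, which are constant along the connected divisors $z=0$ and $y=0$.

Define a chain $\Phi X\in\mathcal S_m(\Lambda)$ by
$$V=F/(G+F_{m-1}),\qquad V_i=\text{image of }F_i.$$

**Lemma 4.1.** *Every chain is isomorphic to some $\Phi X$.*

*Proof.* Choose a surjection $Q_0\to V$ with $Q_0$ free over $\Lambda$. For $0<i<m$, choose a free module $Q_i$ mapping onto the preimage of $V_i$ in $Q_0$. Put $\bar F_i=\bigoplus_{j\ge i}Q_j$, and let $\bar G$ be the kernel of the resulting split surjection $\bar F_0\to Q_0$. Lift $\bar F_0$ to a free $B$-module $F$, the flag to $F/uF$, and the summand $\bar G$ to $F/vF$. ∎

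For two bundles $X,\tilde X$ on $\mathcal U$, put $H=\operatorname{Hom}_B(F,\tilde F)$ and
$$H_1=\{f: fG\subseteq\tilde G\},\qquad H_2=\{f:fF_i\subseteq\tilde F_i\text{ for all }i\},$$
$$\eta(X,\tilde X)=\ell\big(H/(H_1+H_2)\big).$$

**Lemma 4.2.** *With $q,r_i$ the ranks belonging to $X$,*
$$h(\Phi X,\Phi\tilde X)=\eta(X,\tilde X)+q\,\ell\tilde V-\sum_{i=0}^{m-1}r_i\,\ell(\tilde V/\tilde V_i).$$
*Moreover, for each $j$ there is a fixed $\vec l$ with $\ell(\tilde V/\tilde V_j)=\eta(\mathcal O(\vec l),\tilde X)$ for all $\tilde X$.*

*Proof.* The map $H\to K:=\operatorname{Hom}_B(F,\tilde V)$ is onto. Its kernel is $\operatorname{Hom}(F,\tilde G)+\operatorname{Hom}(F,\tilde F_{m-1})$, which lies in $H_1+H_2$. Using bases adapted to $G$ and to $F_\bullet$, the images of $H_1$ and $H_2$ are
$$K_1=\{f:fG=0\},\qquad K_2=\{f:fF_i\subseteq\tilde V_i\text{ for all }i\}.$$
So $\eta=\ell(K/(K_1+K_2))$. We have $K_1\cap K_2=\operatorname{Hom}(\Phi X,\Phi\tilde X)$, $\ell K_1=q\,\ell\tilde V$, and $\ell(K/K_2)=\sum r_i\,\ell(\tilde V/\tilde V_i)$. This gives the formula.

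For the last claim, take $X$ of rank one with $G=F_j=F$ and $F_{j+1}=uF$. ∎

### 4.2. Good extensions

Call a bundle $\mathcal E$ on $\mathcal Y$ *good* if all slopes of $\mathcal E|_{\mathbb X}$ lie in $[0,1)$.

**Lemma 4.3.** *Every bundle $X$ on $\mathcal U$ extends to a good bundle.*

*Proof.* Let $\mathcal K$ be a coherent extension of $X^\vee$, and put $\mathcal E=\mathcal K^\vee$. This sheaf has no $s$-torsion. Its restriction $M=\mathcal E|_{\mathbb X}$ embeds in $\mathcal Hom(\mathcal K,\mathcal O_{\mathbb X})$, so $M$ is a bundle. Hence $\mathcal E$ is a bundle. After twisting by a multiple of $\vec x$, which does not change $X$, all slopes of $M$ are less than $1$.

Let $0\to M^+\to M\to M^-\to0$ separate the nonnegative slopes from the negative ones. If $M^-\ne0$, replace $\mathcal E$ by $\mathcal E_1=\ker(\mathcal E\to M^-)$. This is a bundle extending $X$, and there is an exact sequence
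$$0\to M^-(\vec x)\to\mathcal E_1|_{\mathbb X}\to M^+\to0.$$
All slopes remain less than $1$, and the degree increases by $\operatorname{rk}M^-\ge1$. The degree stays below the rank, so the process terminates. ∎

Let $\mathcal H$ be a coherent sheaf on $\mathcal Y$ that has no $s$-torsion and is a bundle on $\mathcal U$. Define
$$\lambda(\mathcal H)=\ell\big(H^0(\mathcal U,\mathcal H)/H^0(\mathcal Y,\mathcal H)\big)+\ell H^1(\mathcal Y,\mathcal H).$$
Both modules are finitely generated over $B$ and supported at the closed point, so $\lambda$ is finite. Write $\lambda(\mathcal Z,\mathcal E)=\lambda(\mathcal Hom(\mathcal Z,\mathcal E))$. The long exact cohomology sequences give two rules.

**(R1)** If $\mathcal H\subseteq\mathcal H_1$ and the quotient $\mathcal Q$ is killed by a power of $s$, then
$$\lambda(\mathcal H)-\lambda(\mathcal H_1)=\chi(\mathcal Q):=\ell H^0(\mathcal Q)-\ell H^1(\mathcal Q).$$

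**(R2)** If $0\to\mathcal H_2\to\mathcal H_1\to\mathcal H_0\to0$ is an exact sequence of such sheaves, then
$$\lambda(\mathcal H_2)-\lambda(\mathcal H_1)+\lambda(\mathcal H_0)=\ell\operatorname{coker}\big(H^0(\mathcal U,\mathcal H_1)\to H^0(\mathcal U,\mathcal H_0)\big).$$

**Lemma 4.4.** *If $\mathcal Z,\mathcal E$ are good and $\mathcal H=\mathcal Hom(\mathcal Z,\mathcal E)$, then $\lambda(\mathcal Z,\mathcal E)=\ell H^1(\mathcal H/s^{e+1})$.*

*Proof.* Let $M=\mathcal Z|_{\mathbb X}$ and $N=\mathcal E|_{\mathbb X}$. We use the exact sequences
$$0\to\mathcal H((j+1)\vec x)\xrightarrow{s}\mathcal H(j\vec x)\to\mathcal Hom(M,N(j\vec x))\to0.$$
For $j<0$, comparing slopes gives $\operatorname{Hom}(M,N(j\vec x))=0$. Hence $H^0(\mathcal U,\mathcal H)=H^0(\mathcal Y,\mathcal H)$.

By (3.1), all slopes of $M(\vec\omega)$ are less than $e+1$. So for $j\ge e+1$,
$$\operatorname{Ext}^1(M,N(j\vec x))=\operatorname{Hom}(N(j\vec x),M(\vec\omega))^*=0.$$
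Serre vanishing and descending induction give $H^1(\mathcal H((e+1)\vec x))=0$. Therefore $H^1(\mathcal H)=H^1(\mathcal H/s^{e+1})$. ∎

We apply $\eta$ and $\Phi$ to bundles on $\mathcal Y$ by restricting them to $\mathcal U$.

**Lemma 4.5.** *For each bundle $\mathcal E$ on $\mathcal Y$ there are direct sums $\mathcal L_0,\mathcal L_1$ of good line bundles $\mathcal O(\vec l)$, and a homomorphism $\gamma_{\mathcal E}\colon K_0(\mathbb X)\to\mathbb Z$, such that*
$$\eta(\mathcal Z,\mathcal E)=\lambda(\mathcal Z,\mathcal E)-\lambda(\mathcal Z,\mathcal L_1)+\lambda(\mathcal Z,\mathcal L_0)+\gamma_{\mathcal E}[\mathcal Z|_{\mathbb X}]$$
*for all bundles $\mathcal Z$. The multiplicities of the $\mathcal O(\vec l)$ in $\mathcal L_0,\mathcal L_1$ depend only on $\mathcal E|_{\mathbb X}$.*

*Proof.* Let $X=\mathcal E|_{\mathcal U}=(F,G,F_\bullet)$. Form $X_1$ by replacing $F_1,\dots,F_{m-1}$ by $F$. Form $X_2$ by replacing $G$ by $F$, and $X_0$ by making both replacements. The sequence
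$$0\to X\to X_1\oplus X_2\to X_0\to0$$
is exact, as one sees after inverting $u$ and after inverting $v$. Applying $\operatorname{Hom}_{\mathcal U}(\mathcal Z,-)$ to its last map gives $H_1\oplus H_2\to H$, whose cokernel has length $\eta(\mathcal Z,\mathcal E)$.

Each $X_i$ has at most one nontrivial flag. So it is a sum of objects of rank one, with multiplicities determined by $q$ and the $r_j$. Extend $X_1\oplus X_2$ and $X_0$ to sums $\mathcal L_1$ and $\mathcal L_0$ of good line bundles.

Let $\mathcal K$ and $\mathcal I$ be the kernel and image of the map from $\mathcal L_1$ to the direct image of $X_0$ on $\mathcal Y$. By (R2),
$$\eta(\mathcal Z,\mathcal E)=\lambda(\mathcal Z,\mathcal K)-\lambda(\mathcal Z,\mathcal L_1)+\lambda(\mathcal Z,\mathcal I).$$
The sheaves $\mathcal K$ and $\mathcal E$ both extend $X$. Compare each with their sum, using (R1), and filter the quotients by powers of $s$. This expresses $\lambda(\mathcal Z,\mathcal K)-\lambda(\mathcal Z,\mathcal E)$ as a signed sum of terms $\chi(\mathcal Z^\vee\otimes\mathcal Q)$, with fixed sheaves $\mathcal Q$ on $\mathbb X$. It is therefore additive in $[\mathcal Z|_{\mathbb X}]$. The same argument applies to $\mathcal I$ and $\mathcal L_0$. ∎

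## 5. Proof of Theorem A

Primes denote the constructions of Section 4 for $R'$. Identify $R/\pi^e$ with $R'/\pi'^e$, choosing the uniformizers so that they correspond.

**Step 1: a common thickening.** Put
$$D=(R/\pi^{e+1})\times_{R/\pi^e}(R'/\pi'^{e+1}),$$
$$\varpi=(\pi,\pi'),\qquad\epsilon=(\pi^e,0),\qquad\epsilon'=(0,\pi'^e).$$
Then $\epsilon+\epsilon'=\varpi^e$. The annihilator of $\varpi$ is $(\epsilon,\epsilon')$, of length $2$. So $C=D/\varpi$ has length $2$, and its maximal ideal is generated by $\epsilon=-\epsilon'$. Fix lifts $\hat M$ as in Proposition 3.2 for this $C$.

Let $\mathcal W$ be the stack of
$$\mathcal A=D[s,x,y,z]/(sx-\varpi,\ x^n-y^m-z^2,\ s^{e+1},\ s\epsilon).$$
In $\mathcal A$ we have $\epsilon+\epsilon'=s^ex^e$, and hence $s\epsilon'=0$. By (4.1),
$$\mathcal A/\epsilon'=A/s^{e+1},\qquad\mathcal A/\epsilon=A'/s^{e+1},\qquad\mathcal A/s=S_C.$$
The ideal $I=(s^e,\epsilon)=(s^e,\epsilon')$ is killed by $s$ and $\epsilon$, so it is an $S_k$-module. Reducing a relation modulo $s$ and modulo $\epsilon$ shows that it is free:
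$$I=s^eS_k\oplus\epsilon S_k=s^eS_k\oplus\epsilon'S_k.$$

**Step 2: matched bundles.** Call bundles $\mathcal E$ on $\mathcal Y$ and $\mathcal E'$ on $\mathcal Y'$ *matched* if there is a bundle $\mathcal G$ on $\mathcal W$ with
$$\mathcal G/\epsilon'\cong\mathcal E/s^{e+1},\qquad\mathcal G/\epsilon\cong\mathcal E'/s^{e+1},\qquad\mathcal G/s\cong\hat M,$$
where $M=\mathcal G|_{\mathbb X}$. Matched bundles have the same restriction to $\mathbb X$, so one is good exactly when the other is.

Every $\mathcal E$ has a match. Indeed, the lifts of $\mathcal E/s^{e+1}$ to $\mathcal W$ form a torsor under $\operatorname{Ext}^1(M,M)$. The ideal $(\epsilon')$ maps isomorphically onto $\epsilon S_C$, so this torsor maps bijectively onto the lifts of $M$ to $\mathbb X_C$. Choose $\mathcal G$ inducing $\hat M$, and lift $\mathcal G/\epsilon$ to $\mathcal Y'$.

By symmetry, every $\mathcal E'$ has a match. Also, $\mathcal O(\vec l)$ is matched with $\mathcal O(\vec l)$, because $H^1(\mathbb X,\mathcal O)=0$ makes its lift to $\mathbb X_C$ unique.

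**Step 3: $\lambda$ is preserved.** Let $(\mathcal Z,\mathcal Z')$ and $(\mathcal E,\mathcal E')$ be matched pairs of good bundles, given by $\mathcal G_1$ and $\mathcal G_2$. Put $\mathcal H=\mathcal Hom(\mathcal G_1,\mathcal G_2)$ and $\mathcal H_0=\mathcal H|_{\mathbb X}$. The connecting map of $0\to I\mathcal H\to\mathcal H\to\mathcal H/I\mathcal H\to0$ has two components, corresponding to $s^e$ and $\epsilon$:
$$(\partial_1,\partial_2)\colon H^0(\mathcal H/I\mathcal H)\to H^1(\mathcal H_0(e\vec x))\oplus H^1(\mathcal H_0).$$
Reduction modulo $s$ shows that $\partial_2(f)=o(f|_{\mathbb X})$. Hence $x^e\partial_2=0$ by Proposition 3.2.

Both $\mathcal H/\epsilon$ and $\mathcal H/\epsilon'$ are extensions of $\mathcal H/I\mathcal H$ by $\mathcal H_0(e\vec x)$. The first has connecting map $\partial_1$. Modulo $\epsilon'$ we have $\epsilon=s^ex^e$, so the second has connecting map $\partial_1+x^e\partial_2=\partial_1$. Their first cohomology modules therefore have the same length, namely $\ell\operatorname{coker}\partial_1+\ell H^1(\mathcal H/I\mathcal H)$. By Lemma 4.4,
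$$\lambda(\mathcal Z,\mathcal E)=\lambda(\mathcal Z',\mathcal E').\tag{5.1}$$

Equation (5.1) also holds when $\mathcal Z$ and $\mathcal Z'$ are both $\mathcal O(\vec l)$, for arbitrary $\vec l$. Some twist by a multiple of $\vec x$ is good, and by (R1) twisting changes both sides by the same Euler characteristics on $\mathbb X$.

**Step 4: conclusion.** Apply Lemma 4.5 to $\mathcal E$ and $\mathcal E'$. By (5.1), the $\lambda$-terms in the two formulas agree, both for matched good pairs $(\mathcal Z,\mathcal Z')$ and for all $\mathcal O(\vec l)$.

For $\mathcal Z=\mathcal O(i\vec x)$ or $\mathcal O(i\vec y)$ we have $G=vF$, so $H_1=H$. For $\mathcal Z=\mathcal O(i\vec z)$ we have $F_1=uF$, so $H_2=H$. In all these cases $\eta=0$ on both sides. These bundles generate $K_0(\mathbb X)$, so $\gamma_{\mathcal E}=\gamma_{\mathcal E'}$.

It follows that $\eta(\mathcal Z,\mathcal E)=\eta(\mathcal Z',\mathcal E')$, again both for matched good pairs and for all $\mathcal O(\vec l)$. By Lemma 4.2, the chains $\Phi\mathcal E$ and $\Phi'\mathcal E'$ have the same lengths, and
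$$h(\Phi\mathcal Z,\Phi\mathcal E)=h(\Phi'\mathcal Z',\Phi'\mathcal E').$$
Declare $\Phi\mathcal E\sim\Phi'\mathcal E'$ for every matched good pair. By Lemmas 4.1 and 4.3 and Step 2, every chain has a partner. Lemma 2.1(a) proves Theorem A. ∎

## 6. Dependence on the ring

In this section $\beta$ is a numerical equivalence from $\mathcal S(\Lambda)$ to $\mathcal S(\Lambda')$. The notation of Sections 3–5 is no longer in force.

A fully invariant submodule of $V=\bigoplus R/\pi^{a_i}$ has the form $J=\bigoplus\pi^{b_i}R/\pi^{a_i}$. If $V'$ has the same type over $R'$, let $J'\subseteq V'$ be given by the same exponents.

**Lemma 6.1.** *If $\beta(U\subseteq V)=(U'\subseteq V')$ and $J\subseteq V$ is fully invariant, then $\ell(U\cap J)=\ell(U'\cap J')$.*

*Proof.* Let $g\in G=V^r$ be a tuple of generators of $J$. Then $J=\{f(g):f\in\operatorname{Hom}(G,V)\}$. By Kaplansky's full transitivity theorem [Kap, §18], applied to $G\oplus V$, this is the set of $w\in V$ such that each $\pi^iw$ has height at least that of $\pi^ig$.

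The heights of the $\pi^ig$ are determined by the numbers $\ell(Rg\cap\pi^aG)$, hence by the types of $G$ and $G/Rg$. So $\beta$ takes $Z=(Rg\subseteq G)$ to an object $(R'g'\subseteq G')$ with the same height sequence, and this object defines $J'$ in the same way. Now use, on both sides,
$$\ell(J/(U\cap J))=\ell\operatorname{Hom}(G,V)-h(Z,(U\subseteq V)).\qquad∎$$

### 6.1. A family preserved by every numerical equivalence

The following construction rescales Birkhoff's family [Bi] and its enlargement in [RS2]. Fix $\nu\ge1$ and put $t=\pi^\nu$. A *datum* $(M,N,W)$ consists of a finitely generated $R/t$-module $M$ and submodules $N\subseteq M^2$ and $W\subseteq M$. Morphisms are linear maps respecting $N$ and $W$. We work in one of two settings.

- **(I)** $n\ge7\nu$, $M$ is free over $R/t$, and $W$ is a direct summand. Put $\delta=0$.
- **(II)** $\nu\ge2$, $n\ge6\nu+2$, all parts of the type of $M$ lie in $\{\nu-1,\nu\}$, and $W=0$. Put $\delta=1$.

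Write $M=F_4/F_3$, where $F_3,F_4$ are lattices in a vector space over the fraction field of $R$ with
$$tF_4\subseteq F_3\subseteq\pi^{-\delta}tF_4.$$
Put $F_i=t^{3-i}F_3$ for $i\le3$, and $F_i=(\pi^\delta t)^{4-i}F_4$ for $i\ge4$. In setting (I), let $F_6^+\supseteq F_6$ be $t^{-3}$ times the preimage of $W$ in $F_4$. In setting (II), let $F_6^+=F_6$. Define the $\Lambda$-module
$$V=F_6^+/F_0\ \oplus\ F_5/F_1\ \oplus\ F_4/F_2.$$
For $i=2,3,4$, let $V(i)$ be the image of $F_i^{\oplus3}$. Let $\sigma\colon V(4)\to F_4/F_2$ be the sum of the three coordinates. Define $X(M,N,W)=(U\subseteq V)$ by
$$U=\{w\in V(4):\ \sigma(w)=0,\ (\bar w_1,\bar w_2)\in N\},$$
where bars denote classes in $M$.

The module $P=F_3/F_2$ is free, hence injective, over $R/t$. Multiplication by $t$ embeds $M$ in $P$. We have $V(3)/V(2)=P^3$ and $V(4)/V(3)=M^3$.

**Lemma 6.2.** *A morphism $X(M,N,W)\to X(\tilde M,\tilde N,\tilde W)$ functorially induces a morphism of data. The lengths of the two Hom-modules differ by a number that depends only on $\nu$, $\delta$, $\ell N$ and the types of $M,W,\tilde M,\tilde W$.*

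*Proof.* Let $f\colon V\to\tilde V$ be any $R$-linear map. Lift its component from the $a$-th to the $b$-th summand to a map $g$ of vector spaces.

If $a<b$, the upper lattices give $gF_4\subseteq\pi^\delta t\tilde F_4$. If $a>b$, the lower lattices give $gF_3\subseteq t\tilde F_3$. In both cases
$$gF_4\subseteq\tilde F_3,\qquad gF_3\subseteq\tilde F_2.\tag{6.1}$$
If $a=b$, the conditions on $g$ are exactly that it respect $F_3$ and $F_4$, and also $W$ when $a=1$.

So $f$ respects the $V(i)$. It acts diagonally on $P^3$, by maps $f_1,f_2,f_3$, and on $M^3$ by their restrictions. Every triple of maps $P\to\tilde P$ with $f_aM\subseteq\tilde M$ and $f_1W\subseteq\tilde W$ occurs.

Let $H_0$ consist of those $f$ for which $f_1=f_2=f_3$ and this common map restricts to a morphism of data. Every map $M\to\tilde M$ extends to $P\to\tilde P$. Hence $\ell H_0$ differs from the Hom-length of the data by a number depending only on the types.

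The module $(U\cap V(3))/V(2)$ is the kernel of the sum map $P^3\to P$, and $U/(U\cap V(3))\cong N$. So every morphism of pairs lies in $H_0$. For $f\in H_0$, the map $\tilde\sigma f|_U$ induces a map $\theta(f)\colon N\to\tilde P$, and $fU\subseteq\tilde U$ exactly when $\theta(f)=0$.

The map $\theta\colon H_0\to\operatorname{Hom}(N,\tilde P)$ is onto. Indeed, extend a given map to $M^2$, lift its two components to maps $g_1,g_2$ satisfying (6.1), and take $f=\operatorname{diag}(g_1,g_2,0)$. Since $\ell\operatorname{Hom}(N,\tilde P)=\ell N\cdot\operatorname{rk}\tilde P$, the lemma follows. ∎

**Proposition 6.3.** *We have $\beta X(M,N,W)\cong X(M',N',W')$ for a datum over $R'$ with the same types of $M$ and $W$ and the same length of $N$. If $N$ is the graph of an endomorphism, so is $N'$. Corresponding data have equal Hom-lengths.*

*Proof.* Let $(U'\subseteq V')$ be the image under $\beta$. Identify $V'$ with the module constructed from $M',W'$ of the same types as $M,W$. By the preceding proof, the following submodules of $V$ are fully invariant:

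- $V(2)$, $V(3)$, $V(4)$ and $tV(4)$;
- the preimages of the three summands of $P^3$;
- the preimage of $0\oplus M^2\subseteq V(4)/V(3)$.

Apply Lemma 6.1 to them. We get $V'(2)\subseteq U'\subseteq V'(4)$, and $K=(U'\cap V'(3))/V'(2)$ is a complement to each summand of $P'^3$. So $K=\ker(1,\psi_2,\psi_3)$ for automorphisms $\psi_2,\psi_3$ of $P'$.

The condition from $tV(4)$ says that $\ell(K\cap M'^3)=2\ell M'$. Hence $M'+\psi_2M'+\psi_3M'$ has length $\ell M'$, and $\psi_aM'=M'$. Therefore $\operatorname{diag}(1,\psi_2,\psi_3)$ lifts to an automorphism of $V'$. After applying it, $K$ is the kernel of the sum map.

Since $tU'\subseteq U'\cap V'(3)$, we have $t\sigma(U')=0$, that is, $\sigma(U')\subseteq P'$. So the image of $U'$ in $V'(4)/V'(3)$ lies in the kernel of the sum map. Its first two coordinates identify it with a submodule $N'\subseteq M'^2$. Lemma 6.1 shows that the lengths of $N$ and of $N\cap(0\oplus M)$ are preserved. This proves the assertion on graphs.

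The map $\sigma|_{U'}$ induces a map $N'\to P'$. Realize it by $\operatorname{diag}(g_1,g_2,0)$ as in the preceding proof. The $g_a$ are divisible by $\pi'$ on $F_4'$, so $\operatorname{diag}(1-g_1,1-g_2,1)$ is an automorphism of $V'$. It carries $U'$ into the submodule of $X(M',N',W')$, and onto it by comparison of lengths. The last assertion follows from Lemma 6.2. ∎

### 6.2. Proof of Theorem B

Use setting (I) with $\nu=e$. Put $O=R/\pi^e$ and $O'=R'/\pi'^e$. Let $M=O^3$, with basis $b_1,b_2,b_3$, and let
$$N=\langle(b_1,b_2),(b_2,b_3)\rangle.$$
Applying an endomorphism of $(M,N,0)$ to the two generators of $N$ shows that it is a scalar.

Write $\beta X(M,N,0)=X(M',N',0)$, so $M'=O'^3$. The endomorphism ring of $(M',N',0)$ has length $e$ and contains $O'$. So it too consists of scalars.

For every direct summand $W$ of $M$ we have $X(M,N,W)[t^6]=X(M,N,0)$. By Lemma 2.1(b), Lemma 6.2 and Proposition 6.3,
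$$\beta X(M,N,W)\cong X(M',N',W'),$$
with the same $(M',N')$ as before and a summand $W'$ of the same rank as $W$. The same argument for $\beta^{-1}$ shows that every $W'$ occurs.

The Hom-length from the datum with $W_1$ to the datum with $W_2$ is
$$\ell\{a\in O:aW_1\subseteq W_2\}.$$
It equals $e$ exactly when $W_1\subseteq W_2$. It is positive exactly when this inclusion holds modulo $\pi$. So $W\mapsto W'$ is an isomorphism of the projective planes over $O$ and $O'$, preserving both incidence and incidence modulo the maximal ideal.

We recover the ring by von Staudt's classical argument. Four points in general position modulo the maximal ideal go to four such points. After changing coordinates in $O'^3$, we may assume that $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $(1:1:1)$ are preserved. Then the affine plane, the horizontal lines, the vertical lines and the diagonal are preserved. On affine points the map is therefore $(a,b)\mapsto(\varphi a,\varphi b)$, for a bijection $\varphi\colon O\to O'$ with $\varphi(0)=0$ and $\varphi(1)=1$.

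The lines $\{(\xi,a\xi+b)\}$ are those that avoid $(0:1:0)$ modulo $\pi$. They go to lines of the same form, and the new slope $a'$ depends only on the point at infinity, that is, on $a$. Thus
$$\varphi(a\xi+b)=a'\varphi(\xi)+\varphi(b).$$
Taking $\xi=1$ and $b=0$ gives $a'=\varphi(a)$. So $\varphi$ is a ring isomorphism. ∎

### 6.3. Proof of Theorem C

Let $R=\mathbb F_p[[T]]$ and $R'=\mathbb Z_p[p^{1/e}]$. Both have $\mathbb F_p[T]/T^e$ as their quotient of length $e$. Put $j=e+2$, $O=R/\pi^j$ and $O'=R'/\pi'^j$. Let $\mathcal C$ be the category of modules over the polynomial ring $O[c]$ that are finitely generated and free over $O$. Define $\mathcal C'$ likewise.

**Claim.** *An object $M$ of $\mathcal C$ or $\mathcal C'$ is determined up to isomorphism by either of the functions $h(M,-)$ and $h(-,M)$ on that category.*

We adapt Bongartz's argument [Bo]. By duality, suppose $h(M_1,-)=h(M_2,-)$, and cancel common summands. Let $f$ be a high power of the characteristic polynomial of $M_2$, so that $Q=O[c]/f$ has no summand in common with $M_2$. Choose an exact sequence
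$$0\to K\to M_1^a\oplus Q^b\to M_2\to0$$
on which $\operatorname{Hom}(M_1,-)$ is exact. Here $K$ is free over $O$. By lengths, $\operatorname{Hom}(M_2,-)$ is exact on the sequence too, so it splits. Hence $M_2=0$, and then $M_1=0$. This proves the claim.

Suppose that $\beta$ exists. Use setting (II) with $\nu=j+1$, so that $6\nu+2=6e+20\le n$. A datum whose $N$ is a graph is an $R[c]$-module whose type has parts in $\{j,j+1\}$. Proposition 6.3, applied to $\beta$ and $\beta^{-1}$, gives a correspondence $M\sim M'$ between such modules over $R$ and $R'$. It respects direct sums, types and Hom-lengths.

For such an $M$, the modules $M[\pi^j]$ and $M/\pi^jM$ lie in $\mathcal C$. Call these two modules *linked*. For $Z\in\mathcal C$,
$$h(Z,M[\pi^j])=h(Z,M),\qquad h(M/\pi^jM,Z)=h(M,Z).$$
By the claim, the correspondence takes linked modules to linked modules. The traces of $c$ on linked modules agree, since both equal the sum, modulo $\pi^j$, of the diagonal entries of a matrix of $c$ on $M$.

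Every object of $\mathcal C$ with characteristic polynomial $f$ is connected to $O[c]/f$ by a chain of links. To see this, lift its matrix to a matrix over $R$ that has a cyclic vector $w\in R^r$ over the fraction field. This is possible because the lifts are Zariski dense. The $c$-stable lattices $G_i=R[c]w+\pi^iR^r$ descend from $R^r$ to $R[c]w$, and $\pi G_i\subseteq G_{i+1}\subseteq G_i$. The module $G_i/\pi^jG_{i+1}$ links $G_i/\pi^jG_i$ with $G_{i+1}/\pi^jG_{i+1}$.

Write $O_a$ for the module of rank one on which $c$ acts as $a$. Since $O$ has characteristic $p\ge j$, we have $(c-\pi)^p=c^p$ in $O[c]$. So $O_\pi^{\oplus p}$ and $O_0^{\oplus p}$ are connected by links.

Let $O_\pi\sim O'_a$ and $O_0\sim O'_b$. Then $(O'_a)^{\oplus p}$ and $(O'_b)^{\oplus p}$ are connected by links, and comparing traces gives $p(a-b)=0$ in $O'$. But $h(O'_a,O'_b)=h(O_\pi,O_0)=1$, so $a-b$ has valuation $1$. Hence $p(a-b)$ has valuation $e+1<j$ and is nonzero in $O'$, a contradiction. ∎
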